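# A one-page proof of norm convergence for multiple ergodic averages of commuting transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_N$ be the multiple ergodic averages of $l$ functions bounded by $1$ along $l$ commuting transformations. We prove that
$$\sum_{k=1}^K\|A_{N_k}-A_{N_{k-1}}\|_{1}\le 7K^{1-2^{-l}}\qquad\text{whenever } N_0<\dots<N_K .$$
The proof is an induction on $l$ with one application of the Cauchy–Schwarz inequality per step. The inequality immediately gives the convergence theorem of Frantzikinakis and Kra, without its ergodicity hypotheses. The same computation gives a polynomial bound on the number of fluctuations of Walsh's nilpotent averages.

## 1. Introduction

Throughout, $(X,\mathcal X,\mu)$ is a probability space, transformations are invertible and measure preserving, and $Tf=f\circ T$. We give a new proof of the following theorem.

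**Theorem 1.** *Let $T_1,\dots,T_l$ be commuting transformations and let $f_1,\dots,f_l\in L^\infty(\mu)$. Then the averages*
$$\frac1N\sum_{n=0}^{N-1}T_1^nf_1\cdots T_l^nf_l$$
*converge in $L^2(\mu)$ as $N\to\infty$.*

The main theorem of Frantzikinakis and Kra [FK, Theorem 1.1] is the case in which every $T_i$ and every $T_iT_j^{-1}$, $i\ne j$, is ergodic. The general case is due to Tao [Ta1].

### Previous work

The case $l=2$ is due to Conze and Lesigne [CL]. Zhang [Zh] treated $l=3$ under ergodicity hypotheses. Host and Kra [HK], and later Ziegler [Zi], treated powers of one transformation.

The proof in [FK] uses the Host–Kra structure theorem and convergence on nilmanifolds. Tao's proof uses a reduction to a finitary statement and an energy increment argument. Towsner [To1] gave a nonstandard version of it. Austin [Au1] and Host [Ho] gave proofs that construct extensions of the system with simple characteristic factors.

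The simplest earlier proof we know is Walsh's [Wa], which also covers polynomial averages in nilpotent groups. It combines a Hahn–Banach decomposition, an inverse lemma, a truncation argument and an iterated pigeonhole argument for rates of metastability. Later versions replace much of this bookkeeping by limiting constructions:

- Tao [Ta2] uses nonstandard analysis.
- Austin [Au2] uses couplings and extensions.
- Liu [Li], who extends the theorem to generalized polynomials, uses a two-index Cauchy criterion proved by weak-\* compactness and an energy decrement.

There are also quantitative results. Towsner [To2] used ultraproducts to show that the number of $\varepsilon$-jumps of the averages is uniformly bounded, without an explicit bound. Norm-variation estimates were proved for $l=1,2,3$ in [JOR], [DKŠT] and [DST]. In 2026, van Doorn, Durcik, Roos, Slavíková and Thiele [DDRST] bounded the $r$-variation in $L^2$ for all $l\ge2$ and $r>2^{l-1}$. Their proof is a long argument in multilinear harmonic analysis.

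### What is new

We obtain Theorem 1 from a direct proof of the following inequality.

**Theorem 2.** *Let $T_1,\dots,T_l$ be commuting transformations, let $f_1,\dots,f_l\colon X\to[-1,1]$ be measurable, and put*
$$A_N=\frac1N\sum_{n=1}^{N}\prod_{i=1}^lT_i^nf_i .$$
*Then for all $K\ge1$ and all integers $1\le N_0<N_1<\dots<N_K$,*
$$\sum_{k=1}^K\|A_{N_k}-A_{N_{k-1}}\|_1\le 7K^{1-2^{-l}}.$$

The proof manipulates finite sums of functions on the original space. It uses no factors, extensions, decompositions, metastability or compactness. It does not use the mean ergodic theorem either, since the induction starts at $l=0$. Section 2 contains the complete proofs of both theorems and relies on no cited result.

For commuting transformations, the contribution is the proof: the estimates of [DDRST] have a better exponent and allow unbounded functions. For nilpotent polynomial averages, the corresponding bound (Theorem 3 below) appears to be new. Like the proofs of Tao and Walsh, ours does not describe the limit.

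**Sources of the ideas.** The dual functions $h_k$ below, and the shift of their summation variable, come from Walsh [Wa, Lemma 3.4], who builds on Tao [Ta1]. Adding dual functions from many scales and expanding the square is a standard $TT^*$ argument. It occurs for abstract Hahn–Banach functionals in [Wa, Proposition 2.3], following Gowers [Go]. Bounds sublinear in the number of scales were proved for the simplex Hilbert transform by Zorin-Kranich [ZK], and with a power saving by Durcik, Kovač and Thiele [DKT]. Bounds of this shape also underlie [DST] and [DDRST].

Our observation is that, if the sum of $L^1$ increments is taken as the inductive quantity, Walsh's shift and one Cauchy–Schwarz inequality already close the induction.

## 2. The proof

### Proof of Theorem 2

**Step 1: the weights.** Fix $N_0<\dots<N_K$. Define functions on $\mathbb Z$ by
$$u_N=\tfrac1N\mathbf 1_{\{1,\dots,N\}},\qquad \sigma_k=u_{N_k}-u_{N_{k-1}}.$$
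Below, $j$ and $k$ range over $\{1,\dots,K\}$, and $m$ and $n$ range over $\mathbb Z$. We have $\sum_n|\sigma_k(n)|=2(N_k-N_{k-1})/N_k$, so
$$\sum_n\sigma_k(n)=0,\qquad \sum_n|\sigma_k(n)|\le2. \tag{1}$$

Put
$$e_{jk}=\sum_{n,m}|\sigma_j(n)|\,|\sigma_k(n+m)-\sigma_k(m)|.$$
Translation by $n\ge0$ changes $u_N$ by at most $2n/N$ in $\ell^1$, so it changes $\sigma_k$ by at most $4n/N_{k-1}$. Since $\sigma_j$ is supported in $[1,N_j]$, we get a telescoping sum:
$$\sum_{j<k}e_{jk}\le\sum_{j<k}\frac{2(N_j-N_{j-1})}{N_j}\cdot\frac{4N_j}{N_{k-1}}\le8. \tag{2}$$

**Step 2: the recursion.** For $\mathbf f=(f_1,\dots,f_l)$ write
$$D_k(\mathbf f)=A_{N_k}-A_{N_{k-1}}=\sum_n\sigma_k(n)\prod_{i=1}^lT_i^nf_i.$$
Let $V_l$ be the supremum of $\sum_k\|D_k(\mathbf f)\|_1$ over all commuting $T_1,\dots,T_l$ and all $f_1,\dots,f_l$ with values in $[-1,1]$. The empty product is $1$, so $V_0=0$ by (1). We will show that
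$$V_l^2\le20K+4KV_{l-1}\qquad(l\ge1). \tag{3}$$
The theorem follows by induction: if $V_{l-1}\le7K^{1-2^{1-l}}$, then (3) gives $V_l^2\le48K^{2-2^{1-l}}$, and so $V_l\le7K^{1-2^{-l}}$.

**Step 3: Cauchy–Schwarz.** Put
$$T=T_l,\qquad w_n=\prod_{i<l}T_i^nf_i,\qquad s_k=\operatorname{sign}D_k(\mathbf f),\qquad h_k=\sum_n\sigma_k(n)\,T^{-n}(s_kw_n).$$
Then $|h_k|\le2$ by (1). Since $T$ preserves $\mu$,
$$\|D_k(\mathbf f)\|_1=\sum_n\sigma_k(n)\int s_k\,w_n\,T^nf_l\,d\mu=\int f_l\,h_k\,d\mu .$$
Sum over $k$ and apply the Cauchy–Schwarz inequality:
$$\Big(\sum_k\|D_k(\mathbf f)\|_1\Big)^2\le\int\Big(\sum_kh_k\Big)^2d\mu\le4K+2\sum_k\sum_{j<k}\int h_jh_k\,d\mu. \tag{4}$$

**Step 4: the cross terms.** Fix $j<k$. Write the summation variable as $n$ in $h_j$ and as $n+m$ in $h_k$, and compose each integrand with $T^n$. This gives
$$\int h_jh_k\,d\mu=\sum_{n,m}\sigma_j(n)\,\sigma_k(n+m)\,I(n,m), \tag{5}$$
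where
$$I(n,m)=\int s_jw_n\cdot T^{-m}(s_kw_{n+m})\,d\mu .$$
Since the transformations commute,
$$I(n,m)=\int s_j\cdot T^{-m}s_k\cdot\prod_{i<l}T_i^nf_i^{(m)}\,d\mu,\qquad\text{where } f_i^{(m)}=f_i\cdot T^{-m}T_i^mf_i. \tag{6}$$

As $|I(n,m)|\le1$, replacing $\sigma_k(n+m)$ by $\sigma_k(m)$ in (5) costs at most $e_{jk}$. By (6), the sum over $n$ then produces $D_j(\mathbf f^{(m)})$, where $\mathbf f^{(m)}=(f_1^{(m)},\dots,f_{l-1}^{(m)})$. Thus
$$\begin{aligned}
\int h_jh_k\,d\mu&\le e_{jk}+\sum_m\sigma_k(m)\int s_j\cdot T^{-m}s_k\cdot D_j(\mathbf f^{(m)})\,d\mu\\
&\le e_{jk}+\sum_m|\sigma_k(m)|\,\|D_j(\mathbf f^{(m)})\|_1 .
\end{aligned}$$

The tuple $\mathbf f^{(m)}$ consists of $l-1$ functions with values in $[-1,1]$, and *it does not depend on $j$*. Hence $\sum_{j<k}\|D_j(\mathbf f^{(m)})\|_1\le V_{l-1}$ for every $m$. With (1) and (2), this gives
$$\sum_{j<k}\int h_jh_k\,d\mu\le8+2V_{l-1}.$$
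Substituting into (4) and taking the supremum proves (3). ∎

### Proof of Theorem 1

By multilinearity we may assume that each $f_i$ takes values in $[-1,1]$. The averages in Theorem 1 are the averages $A_N$ of the functions $T_i^{-1}f_i$, so it suffices to prove that $A_N$ converges.

Suppose that $(A_N)$ is not Cauchy in $L^1$. Then there is an $\varepsilon>0$ such that every $N$ admits an $N'>N$ with $\|A_{N'}-A_N\|_1\ge\varepsilon$. Iterating this choice and applying Theorem 2 gives $K\varepsilon\le7K^{1-2^{-l}}$ for every $K$, which is false for large $K$.

So $(A_N)$ is Cauchy in $L^1$. Since $|A_N|\le1$, we have
$$\|A_N-A_M\|_2^2\le2\|A_N-A_M\|_1 .$$
Therefore $(A_N)$ is Cauchy in $L^2$, and it converges. ∎

## 3. Two extensions

Nothing in this section is needed for Theorems 1 and 2.

### Følner sequences

Steps 2–4 apply to any finitely supported real weights $\sigma_k$ that satisfy (1) and $\sum_{j<k}e_{jk}\le8$. This recovers convergence along every Følner sequence $(\Phi_N)$ in $\mathbb Z$, as in [Au1].

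Indeed, suppose the averages over $\Phi_N$ are not Cauchy in $L^1$. Then for some $\varepsilon>0$ there are arbitrarily large $a,b$ for which the averages over $\Phi_a$ and $\Phi_b$ are at $L^1$ distance at least $\varepsilon$. Choose such pairs $(a_k,b_k)$ successively and put
$$\sigma_k=|\Phi_{b_k}|^{-1}\mathbf 1_{\Phi_{b_k}}-|\Phi_{a_k}|^{-1}\mathbf 1_{\Phi_{a_k}}.$$
The earlier weights have finite support, so the Følner property gives $\sum_{j<k}e_{jk}\le8$ once $a_k$ and $b_k$ are large enough. We reach the same contradiction, $K\varepsilon\le7K^{1-2^{-l}}$ for all $K$. Interleaving two Følner sequences shows that the limit does not depend on the sequence.

### Fluctuations of nilpotent polynomial averages

Avigad and Rute [AR] asked whether Walsh's averages admit uniform bounds on the number of fluctuations; see also [To2, §6]. Our computation gives a polynomial bound when combined with one algebraic result of Walsh, which we now state.

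Let $G$ be a group. A *system* is a tuple $\mathbf g=(g_1,\dots,g_l)$ of maps $\mathbb Z\to G$. Two systems are *equivalent* if they consist of the same set of maps. Write $1$ for the constant identity map, and define
$$\langle g|h\rangle_m(n)=g(n)\,g(n+m)^{-1}h(n+m),$$
$$\mathbf g_m^*=\big(g_1,\dots,g_{l-1},\ \langle g_l|1\rangle_m,\ \langle g_l|g_1\rangle_m,\dots,\langle g_l|g_{l-1}\rangle_m\big).$$
A system has *complexity* $0$ if it is equivalent to $(1)$. For $d\ge1$, it has complexity at most $d$ if either

- it has complexity at most $d-1$, or
- it is equivalent to a system $\mathbf g$ such that $\mathbf g_m^*$ has complexity at most $d-1$ for every $m\ge1$.

Walsh proved the following [Wa, §4, Theorem 4.2]. *If $G$ is nilpotent and each $g_i$ has the form $n\mapsto a_1^{p_1(n)}\cdots a_r^{p_r(n)}$, with $a_t\in G$ and integer-valued polynomials $p_t$, then $\mathbf g$ has finite complexity.*

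Now let $G$ act on $X$ by measure-preserving transformations, and write $gf=f\circ g^{-1}$ for the induced action on functions.

**Theorem 3.** *Let $\mathbf g$ have complexity at most $d$, let $f_1,\dots,f_l\colon X\to[-1,1]$ be measurable, and put $A_N^{\mathbf g}=\frac1N\sum_{n=1}^N\prod_{i}g_i(n)f_i$. Then for all $1\le N_0<\dots<N_K$,*
$$\sum_{k=1}^K\|A^{\mathbf g}_{N_k}-A^{\mathbf g}_{N_{k-1}}\|_1\le7K^{1-2^{-d}}.$$
*In particular, if $\|A^{\mathbf g}_{N_k}-A^{\mathbf g}_{N_{k-1}}\|_2\ge\varepsilon$ for every $k$, then $K\le(14/\varepsilon^2)^{2^d}$.*

The complexity does not depend on the action or on the functions, so the bound is uniform in both.

*Proof.* Put $D_k^{\mathbf g}(\mathbf f)=\sum_n\sigma_k(n)\prod_ig_i(n)f_i$, with $\sigma_k$ as in Step 1. Let $V(\mathbf g)$ be the supremum of $\sum_k\|D_k^{\mathbf g}(\mathbf f)\|_1$ over functions with values in $[-1,1]$. Equivalent systems have the same $V$, because functions attached to a repeated map can be multiplied together or set equal to $1$. By (1), $V=0$ in complexity $0$. As in Step 2, it therefore suffices to prove
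$$V(\mathbf g)^2\le20K+4K\sup_{m\ge1}V(\mathbf g_m^*). \tag{7}$$

Take
$$w_n=\prod_{i<l}g_i(n)f_i,\qquad s_k=\operatorname{sign}D_k^{\mathbf g}(\mathbf f),\qquad h_k=\sum_n\sigma_k(n)\,g_l(n)^{-1}(s_kw_n).$$
Again $|h_k|\le2$ and $\|D_k^{\mathbf g}(\mathbf f)\|_1=\int f_lh_k\,d\mu$, so (4) holds. Identity (5) holds with
$$\begin{aligned}
I(n,m)&=\int s_jw_n\cdot g_l(n)g_l(n+m)^{-1}(s_kw_{n+m})\,d\mu\\
&=\int s_j\cdot\prod_{i<l}g_i(n)f_i\cdot\langle g_l|1\rangle_m(n)s_k\cdot\prod_{i<l}\langle g_l|g_i\rangle_m(n)f_i\,d\mu .
\end{aligned}$$
Replace $\sigma_k(n+m)$ by $\sigma_k(m)$, which vanishes for $m\le0$, and sum over $n$. We obtain
$$\int h_jh_k\,d\mu\le e_{jk}+\sum_{m\ge1}|\sigma_k(m)|\,\big\|D_j^{\mathbf g_m^*}(f_1,\dots,f_{l-1},s_k,f_1,\dots,f_{l-1})\big\|_1 .$$
The tuple of functions on the right does not depend on $j$. Hence
$$\sum_{j<k}\int h_jh_k\,d\mu\le8+2\sup_{m\ge1}V(\mathbf g_m^*),$$
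and (4) gives (7).

For the last assertion, each increment has $L^1$ norm at least $\varepsilon^2/2$, so $K\varepsilon^2/2\le7K^{1-2^{-d}}$. ∎
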